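\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PV}{\mathop{\rm P.V.}\nolimits}
\newcommand{\id}{\mathrm{id}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Blowup of the Hou--Luo Model]{A Short Proof of the Finite-Time Blowup of the 1D Hou--Luo Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle


\section*{Abstract}
We give a short proof that the periodic 1D model of Hou and Luo for the 3D Euler equations blows up in finite time. The proof follows one weighted integral of the vorticity along the characteristics and compares it with an explicit function. It yields the lower bound on the velocity gradient that Hou and Luo derived under an unproved convexity condition, now without that condition and with a better constant. We also give a brief proof of the local well-posedness of the model, so that the argument is self-contained.

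\section{Background}\label{sec_intro}
This note concerns a 1D model that grew out of the computation of \citet{lh2014}. There, an axisymmetric Euler flow in a periodic cylinder was seen to form a singularity on the wall, along a circle toward which the fluid is compressed from both sides. To isolate this mechanism, \citet{hl2013} restricted the equations to the wall and closed them with a Hilbert transform. They showed that the resulting system is locally well-posed. They also showed that the velocity gradient at the point of compression grows at least like a tangent function of time, provided that the velocity stays convex on a half period. The convexity was checked only numerically. Blowup was later proved by \citet{chklsy2017}, through a different pair of functionals and without the bound on the velocity gradient.

Our aim is to obtain both the blowup and the bound from one elementary argument. The main result is Theorem \ref{thm_blowup}, which is stated and proved in Section \ref{sec_blowup}. The local theory is stated in Section \ref{sec_model} and proved, independently, in Section \ref{sec_wellp}.

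\section{The Model and Its Well-Posedness}\label{sec_model}
On the circle $S = \mathbb{R}/L\mathbb{Z}$, the model reads
\begin{subequations}\label{eqn_hl}
\begin{align}
  u_{t} + v u_{z} & = 0, \label{eqn_hl_u} \\
  \omega_{t} + v \omega_{z} & = u_{z}, \label{eqn_hl_w}
\end{align}
where $\omega$ and $v$ have zero mean and
\begin{equation}
  v_{z}(z) = H\omega(z) := \frac{1}{L} \PV\int_{0}^{L} \omega(y) \cot[\mu(z-y)]\,dy,\qquad \mu = \pi/L.
  \label{eqn_hl_v}
\end{equation}
\end{subequations}
Here $u$, $\omega$ and $v$ stand for the squared angular velocity, the angular vorticity and the axial velocity on the wall. The substitution $(z,u,v) \mapsto (\mu z,\mu u,\mu v)$, which leaves $t$, $\omega$ and $v_{z}$ unchanged, reduces the period to $\pi$. All proofs are therefore written for $L = \pi$.

Several approaches to the blowup of \eqref{eqn_hl} are known. In \citet{hl2013}, the data
\begin{equation}
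  u_{0}(z) = a \sin^{2}(\mu z),\quad a > 0,\qquad \omega_{0}(z) = 0,
  \label{eqn_ic}
\end{equation}
were shown to lead to
\begin{equation}
  {-}v_{z}(0,t) \geq 2c_{0} \tan(\tfrac{1}{2} c_{0} t),\qquad c_{0} = (\tfrac{1}{2} a\mu)^{1/2},
  \label{eqn_hl_bound}
\end{equation}
under the hypothesis that $v_{zz} \geq 0$ on $(0,\frac{1}{2} L)$ at all times. In \citet{chklsy2017}, unconditional blowup was deduced from differential inequalities for $\int u \cot(\mu z)\,dz$ and $\int u\omega \cot(\mu z)\,dz$. The heart of that proof is the inequality
\begin{equation}
  \int_{z}^{L/2} \omega\, [v \cot(\mu y)]_{y}\,dy \geq 0,\qquad 0 \leq z \leq \tfrac{1}{2} L,
  \label{eqn_six}
\end{equation}
for odd $\omega$ that is nonnegative on $[0,\frac{1}{2} L]$. It was obtained from monotonicity properties of a weighted logarithmic kernel and from trigonometric estimates for the symmetrized derivative of that kernel. The authors remarked that $\int \omega/z\,dz$ might look like a more natural quantity, but that they had not found a proof based on it. In \citet{dkx2018}, the same scheme was extended to other kernels, with another proof of the trigonometric estimate. On the real line, self-similar and asymptotically self-similar singularities were constructed by much longer arguments in \citet{chh2022}, \citet{hqww2025} and \citet{huangli2026}.

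Compared with these works, the present proof needs no convexity, no study of the weighted kernel and no auxiliary functional. It uses only the natural quantity $\int_{z}^{L/2} \omega \cot(\mu y)\,dy$. We do pass through \eqref{eqn_six}, but we prove it by bounding the two terms of the product rule separately, which takes a few lines. Several ingredients are borrowed. The lower bound on $-v$ in Lemma \ref{lmm_key}, and the splitting of $\omega$ at the point $z$, come from \citet{chklsy2017}. The cancellation in \eqref{eqn_A} was found for $z = 0$ by \citet{hl2013}. The idea of following such a truncated integral along characteristics was used for simplified velocity laws by \citet{cky2015} and \citet{ky2019}. What we believe to be new is the short derivation of \eqref{eqn_A}, the comparison that closes the argument, and the unconditional form of \eqref{eqn_hl_bound}.

To state the local theory, let
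\begin{displaymath}
  W^{k} = \Bigl\{ (u,\omega) \in H^{k+1}(S) \times H^{k}(S)\colon \int_{S} \omega\,dz = 0 \Bigr\},\qquad k \geq 0.
\end{displaymath}
For an integer $m \geq 1$, a solution is of class $CV^{m}$ on a time interval $J$ if it lies in $C(J;W^{m}) \cap C^{1}(J;W^{m-1})$. In \citet{hl2013}, $u$ is also taken to have zero mean. We leave its mean free, because \eqref{eqn_hl_u} does not conserve it. Subtracting the mean recovers their normalization and changes \eqref{eqn_hl_u} only by a function of $t$.

\begin{theorem}[Local existence and uniqueness]\label{thm_ex}
For $(u_{0},\omega_{0}) \in W^{m}$, the system \eqref{eqn_hl} has a unique solution of class $CV^{m}$ on some interval $[0,T]$. The time $T > 0$ depends only on $m$, $L$ and an upper bound for $\norm{u_{0z}}_{H^{m}} + \norm{\omega_{0}}_{H^{m}}$.
\end{theorem}

\begin{theorem}[Regularity]\label{thm_reg}
A solution of class $CV^{1}$ on $[0,T]$ with data in $W^{m}$ is of class $CV^{m}$ on $[0,T]$. In particular, smooth data give smooth solutions.
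\end{theorem}

\begin{theorem}[Continuous dependence]\label{thm_dep}
Consider a solution of class $CV^{m}$ on $[0,T]$, and a sequence of data converging to its data in $W^{m}$. The corresponding solutions eventually exist on $[0,T]$, and they converge to the given one in $C([0,T];W^{m})$.
\end{theorem}

These results and Theorem \ref{thm_bkm} below are due to \citet{hl2013}, who proved Theorem \ref{thm_dep} for $m \geq 3$ on a possibly shorter interval.

\section{The Finite-Time Blowup}\label{sec_blowup}
The loss of regularity is measured by an analogue of the criterion of \citet{bkm1984}, proved in Section \ref{ssec_bkm}.

\begin{theorem}[Continuation criterion]\label{thm_bkm}
A solution of class $CV^{m}$ on $[0,T)$, $T < \infty$, extends in that class beyond $T$ if and only if $\int_{0}^{T} \norm{H\omega(\cdot,t)}_{L^{\infty}}\,dt < \infty$.
\end{theorem}

Our main result covers the data \eqref{eqn_ic} and the wider class used in the periodic case by \citet{chklsy2017}.

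\begin{theorem}[Finite-time blowup]\label{thm_blowup}
Let $u_{0},\, \omega_{0} \in C^{\infty}(S)$, with $u_{0}$ even and nonconstant, $\omega_{0}$ odd, and $u_{0z},\, \omega_{0} \geq 0$ on $[0,\frac{1}{2} L]$. Set
\begin{displaymath}
  c = \biggl[ \frac{2}{L} \int_{0}^{L/2} u_{0z}(z) \cot(\mu z)\,dz \biggr]^{1/2} > 0.
\end{displaymath}
Then the maximal existence time $T^{*}$ of the solution is at most $\pi/c$, and
\begin{equation}
  {-}v_{z}(0,t) \geq 2c \tan(\tfrac{1}{2} ct),\qquad 0 \leq t < T^{*}.
  \label{eqn_main}
\end{equation}
Moreover, $\int_{0}^{T^{*}} \norm{H\omega(\cdot,t)}_{L^{\infty}}\,dt = \infty$.
\end{theorem}

For the data \eqref{eqn_ic} we have $c^{2} = a\mu = 2c_{0}^{2}$. Hence \eqref{eqn_main} implies \eqref{eqn_hl_bound}, and the conditional bound $T^{*} \leq \sqrt{2\pi L/a}$ of \citet{hl2013} improves to $T^{*} \leq \sqrt{\pi L/a}$. The convexity of $v$ is neither assumed nor proved.

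Take $L = \pi$ and $I = [0,\frac{1}{2}\pi]$. For a smooth odd $\omega$, define
\begin{displaymath}
  F(y) = \frac{2}{\pi}\, \omega(y) \cot y,\qquad A(z) = \int_{z}^{\pi/2} F(y)\,dy.
\end{displaymath}
Since $\omega$ vanishes at both ends of $I$, these functions are smooth on $I$. By \eqref{eqn_hl_v}, $A(0) = -v_{z}(0)$. The following lemma is all we need from the velocity law.

\begin{lemma}\label{lmm_key}
If $\omega$ is smooth, odd and nonnegative on $I$, then for $0 < z < \frac{1}{2}\pi$,
\begin{subequations}
\begin{align}
  -v(z) \csc^{2} z & \geq A(z) \cot z, \label{eqn_key_a} \\
  \int_{z}^{\pi/2} F(y)\, v_{y}(y)\,dy & \geq -\tfrac{1}{2} A^{2}(z). \label{eqn_key_b}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Integrating \eqref{eqn_hl_v} gives $v(z) = \frac{1}{\pi} \int_{0}^{\pi} \omega(y) \log\abs{\sin(z-y)}\,dy$. Since $\omega$ is odd,
\begin{displaymath}
  -v(z) = \frac{1}{\pi} \int_{I} \omega(y) \log \biggl| \frac{1+s}{1-s} \biggr|\,dy,\qquad s = \tan z \cot y.
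\end{displaymath}
The logarithm is nonnegative, and it is at least $2s$ when $s < 1$, that is, when $y > z$. Thus $-v(z) \geq A(z) \tan z$, which implies \eqref{eqn_key_a}.

Next, oddness and the identity $\cot(y-x) - \cot(y+x) = \sin 2x/(\sin^{2} y - \sin^{2} x)$ turn \eqref{eqn_hl_v} into
\begin{displaymath}
  v_{y}(y) = \PV\int_{I} F(x)\, k(x,y)\,dx,\qquad k(x,y) = \frac{\sin^{2} x}{\sin^{2} y - \sin^{2} x}.
\end{displaymath}
The principal value converges uniformly in $y$, because $\omega$ is smooth and vanishes at the ends of $I$. Multiply by $F(y)$ and integrate over $z < y < \frac{1}{2}\pi$. The region $x < z$ contributes a nonnegative amount, since $k \geq 0$ there. The remaining region, with the strip $\abs{x-y} \leq \epsilon$ removed, is symmetric in $x$ and $y$, and
\begin{displaymath}
  k(x,y) + k(y,x) = -1.
\end{displaymath}
Its contribution therefore tends to $-\frac{1}{2} A^{2}(z)$ as $\epsilon \to 0$.
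\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_blowup}]
By uniqueness, $u$ stays even and $\omega,\, v$ stay odd. Hence $v$ vanishes at both ends of $I$, and the flow
\begin{displaymath}
  X_{t}(\alpha,t) = v(X(\alpha,t),t),\qquad X(\alpha,0) = \alpha,
\end{displaymath}
maps $I$ increasingly onto itself. Since $u(X,t) = u_{0}(\alpha)$ and $\partial_{t} [\omega(X,t)] = u_{z}(X,t)$, both $u_{z}$ and $\omega$ stay nonnegative on $I$.

First, we derive an inequality for $A$. Multiply \eqref{eqn_hl_w} by $\frac{2}{\pi} \cot y$, integrate over $[z,\frac{1}{2}\pi]$, and integrate the transport term by parts. The boundary term is $vF = -vA_{z}$, so
\begin{displaymath}
  A_{t} + vA_{z} = \frac{2}{\pi} \int_{z}^{\pi/2} u_{y} \cot y\,dy + \int_{z}^{\pi/2} F v_{y}\,dy - \frac{2}{\pi} \int_{z}^{\pi/2} \omega v \csc^{2} y\,dy.
\end{displaymath}
The second term on the right is at least $-\frac{1}{2} A^{2}$ by \eqref{eqn_key_b}. The third, with its sign, is at least $\int_{z}^{\pi/2} FA\,dy = \frac{1}{2} A^{2}$ by \eqref{eqn_key_a}. Thus
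\begin{equation}
  A_{t} + vA_{z} \geq \frac{2}{\pi} \int_{z}^{\pi/2} u_{y} \cot y\,dy.
  \label{eqn_A}
\end{equation}

Next, we follow $A$ along the flow. Let $\Phi(\alpha,t) = A(X(\alpha,t),t)$. By \eqref{eqn_key_a}, $\partial_{t} \cot X \geq \Phi \cot X$, and so $\cot X \geq \cot\alpha \cdot \exp \int_{0}^{t} \Phi\,ds$. Substitute $y = X(\beta,t)$ in \eqref{eqn_A}, so that $u_{y}\,dy = u_{0}'(\beta)\,d\beta$. With $g(\beta) = \frac{2}{\pi} u_{0}'(\beta) \cot\beta \geq 0$, we obtain
\begin{equation}
  \Phi_{t}(\alpha,t) \geq \int_{\alpha}^{\pi/2} g(\beta) \exp \biggl\{ \int_{0}^{t} \Phi(\beta,s)\,ds \biggr\}\,d\beta,\qquad \Phi(\alpha,0) \geq 0.
  \label{eqn_Phi}
\end{equation}

Finally, we compare $\Phi$ with the function
\begin{displaymath}
  \Psi(\alpha,t) = 2\kappa \tan\sigma,\qquad \kappa = \biggl[ \int_{\alpha}^{\pi/2} g(\beta)\,d\beta \biggr]^{1/2} \leq c,\qquad \sigma = \tfrac{1}{2} \kappa t,
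\end{displaymath}
which is a smooth function of $\kappa^{2}$ and $t$ for $t < \pi/c$. We have $\Psi_{t} = \kappa^{2} \sec^{2}\sigma$. Since $\sigma \leq \tan\sigma$,
\begin{displaymath}
  -\Psi_{t\alpha} = g\, (1 + \sigma \tan\sigma) \sec^{2}\sigma \leq g \sec^{4}\sigma = g \exp \biggl\{ \int_{0}^{t} \Psi\,ds \biggr\}.
\end{displaymath}
As $\Psi$ vanishes at $\alpha = \frac{1}{2}\pi$ and at $t = 0$, it satisfies \eqref{eqn_Phi} with both inequalities reversed. Fix $T < \min(T^{*},\pi/c)$ and let $d(t) = \max_{\alpha \in I} (\Psi-\Phi)_{+}$. Subtracting the two inequalities and using $e^{p} - e^{q} \leq e^{p} (p-q)_{+}$, we find
\begin{displaymath}
  (\Psi-\Phi)_{t} \leq C \int_{0}^{t} d(s)\,ds,\qquad \text{hence}\qquad d(t) \leq CT \int_{0}^{t} d(s)\,ds,
\end{displaymath}
on $[0,T]$, where $C = c^{2} \sec^{4}(\frac{1}{2} cT)$. By Gronwall's lemma, $\Phi \geq \Psi$. At $\alpha = 0$, where $X = 0$ and $\kappa = c$, this is \eqref{eqn_main} for $t < \min(T^{*},\pi/c)$. The lower bound tends to infinity as $t \to \pi/c$, so $T^{*} \leq \pi/c$. The last assertion follows from Theorem \ref{thm_bkm}.
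\end{proof}

\section{Proofs of the Well-Posedness Results}\label{sec_wellp}
It remains to prove Theorems \ref{thm_ex}--\ref{thm_dep} and \ref{thm_bkm}. The proofs in \citet{hl2013} use the abstract existence theorem of \citet{kl1984} and a regularization of the data. We avoid both by treating the model as an ordinary differential equation for the flow map. This method is due to \citet{em1970}, and it was applied to a related scalar model by \citet{ekw2012}.

\subsection{A Basic Estimate}\label{ssec_est}
Fix $m \geq 1$, and let $\mathcal{D}$ be the set of maps $X = \id + f$ with $f \in H^{m+1}(S)$, $\norm{f}_{H^{m+1}} \leq 1$ and $X' \geq \frac{1}{2}$. We give $\mathcal{D}$ the $H^{m+1}$ distance. It contains a neighborhood of $\id$. For $X \in \mathcal{D}$, define
\begin{displaymath}
  D_{X} w = w'/X',\qquad H_{X} w = [H(w \circ X^{-1})] \circ X.
\end{displaymath}
Since $H^{m}$ is an algebra, $X'$ and $1/X'$ are bounded Lipschitz functions of $X \in \mathcal{D}$ with values in $H^{m}$. They act by multiplication on $H^{k}$ for $0 \leq k \leq m$.

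\begin{lemma}\label{lmm_HX}
For $0 \leq k \leq m$, the map $X \mapsto H_{X}$ is bounded and Lipschitz from $\mathcal{D}$ into the space of bounded operators on $H^{k}(S)$.
\end{lemma}

\begin{proof}
The kernel of $\pi H_{X}$ is $X'(\beta) \cot[X(\alpha)-X(\beta)]$, where we may take $\abs{\alpha-\beta} \leq \frac{1}{2}\pi$. Then $\abs{X(\alpha)-X(\beta)} \leq \frac{3}{4}\pi$, and $r(x) = \cot x - 1/x$ is smooth in this range. The kernel equals
\begin{displaymath}
  \frac{1}{\alpha-\beta} + \frac{X'(\beta)-q}{(\alpha-\beta)\, q} + X'(\beta)\, r(X(\alpha)-X(\beta)),\qquad q = \frac{X(\alpha)-X(\beta)}{\alpha-\beta} \geq \frac{1}{2}.
\end{displaymath}
The numerator $X'(\beta)-q$ is linear in $X$, and its modulus is at most $\norm{X''}_{L^{2}} \abs{\alpha-\beta}^{1/2}$. Hence the kernels of $H_{X}$ and $H_{Y}$ differ by at most $C \norm{X-Y}_{H^{2}} \abs{\alpha-\beta}^{-1/2}$. Young's inequality and $H_{\id} = H$ give the case $k = 0$. The other cases follow by induction from $(H_{X} w)' = X' H_{X} D_{X} w$.
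\end{proof}

\subsection{Proof of Theorems \ref{thm_ex} and \ref{thm_dep}}\label{ssec_ex}
For $X \in \mathcal{D}$ and $w \in H^{m}$, the function $X' H_{X} w$ has zero mean. Let $P(\alpha) = \int_{0}^{\alpha} X' H_{X} w\,d\beta$ and $V(X,w) = P - \frac{1}{\pi} \int_{S} PX'\,d\alpha$, and consider
\begin{equation}
  X_{t} = V(X,w),\qquad w_{t} = u_{0}'/X',\qquad (X,w)|_{t=0} = (\id,\omega_{0}).
  \label{eqn_ode}
\end{equation}
By Lemma \ref{lmm_HX}, the right-hand sides are bounded and Lipschitz in $(X,w,u_{0}')$ on bounded subsets of $\mathcal{D} \times H^{m} \times H^{m}$, with values in $H^{m+1} \times H^{m}$. Picard's theorem gives a $C^{1}$ solution on $[0,T]$, with $T$ as in Theorem \ref{thm_ex}, and this solution depends continuously on the data. Put
\begin{displaymath}
  u = u_{0} \circ X^{-1},\qquad \omega = w \circ X^{-1},\qquad v = V \circ X^{-1}.
\end{displaymath}
The map $(f,X) \mapsto f \circ X^{-1}$ is continuous from $H^{k} \times \mathcal{D}$ to $H^{k}$ for $0 \leq k \leq m+1$. For $k = 0$ this follows by approximating $f$ with continuous functions, and for $k \geq 1$ from $\partial_{z}^{k} (f \circ X^{-1}) = (D_{X}^{k} f) \circ X^{-1}$. So $(u,\omega)$ belongs to $C([0,T];H^{m+1} \times H^{m})$ and depends continuously on the data.

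By construction, $v$ has zero mean, $v_{z} = H\omega$, $X$ is the flow of $v$, and $u_{z} \circ X = u_{0}'/X'$. Thus \eqref{eqn_hl} holds along the characteristics, and hence in the sense of distributions. The equations then supply the required continuity of $u_{t}$ and $\omega_{t}$. The mean of $\omega$ stays zero because $\int_{S} v\omega_{z}\,dz = -\int_{S} \omega H\omega\,dz = 0$.

For uniqueness, take two solutions of class $CV^{1}$ with the same data. Write $\rho = u_{z}$ and denote differences by a tilde. Then
\begin{displaymath}
  \tilde{\rho}_{t} + (v_{1} \tilde{\rho})_{z} = -(\tilde{v} \rho_{2})_{z},\qquad \tilde{\omega}_{t} + v_{1} \tilde{\omega}_{z} = \tilde{\rho} - \tilde{v} \omega_{2,z}.
\end{displaymath}
Here $v_{1,z}$ is bounded, $\rho_{2}$ and $\omega_{2}$ are bounded in $H^{1}$, and $\norm{\tilde{v}}_{H^{1}} \leq C \norm{\tilde{\omega}}_{L^{2}}$. Therefore $N = \norm{\tilde{\rho}}_{L^{2}}^{2} + \norm{\tilde{\omega}}_{L^{2}}^{2}$ satisfies $N' \leq CN$, so $N = 0$. It follows that $\tilde{v} = 0$ and $\tilde{u}_{t} = 0$, which proves Theorem \ref{thm_ex}.

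The solution in Theorem \ref{thm_dep} is bounded in $W^{m}$. Hence the construction above works, for a fixed length of time, for all data within unit distance of its trajectory. Applying the local continuous dependence finitely many times proves Theorem \ref{thm_dep}.

\subsection{Proof of Theorems \ref{thm_bkm} and \ref{thm_reg}}\label{ssec_bkm}
The condition in Theorem \ref{thm_bkm} is necessary because $\norm{H\omega}_{L^{\infty}} \leq C \norm{\omega}_{H^{1}}$. Suppose now that it holds. With $D_{t} = \partial_{t} + v\partial_{z}$ we have $D_{t} \rho = -v_{z} \rho$ and $D_{t} \omega = \rho$, so $\rho$ and $\omega$ are bounded on $S \times [0,T)$. Let
\begin{displaymath}
  E = \norm{\partial_{z}^{m} \rho}_{L^{2}}^{2} + \norm{\partial_{z}^{m} \omega}_{L^{2}}^{2}.
\end{displaymath}
By uniqueness, on short time intervals the solution is given by \eqref{eqn_ode}, restarted at the left endpoint. The functions $(\partial_{z}^{m} \rho) \circ X = D_{X}^{m} (u_{0}'/X')$ and $(\partial_{z}^{m} \omega) \circ X = D_{X}^{m} w$ are $C^{1}$ in time with values in $L^{2}$. We may therefore differentiate $E$ along the flow:
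\begin{displaymath}
  E' = \sum_{f \in \{\rho,\omega\}} \int_{S} \Bigl[ 2\, \partial_{z}^{m} f \cdot D_{t} \partial_{z}^{m} f + v_{z}\, (\partial_{z}^{m} f)^{2} \Bigr]\,dz.
\end{displaymath}
Since $D_{t} \partial_{z} = \partial_{z} D_{t} - v_{z} \partial_{z}$, both $D_{t} \partial_{z}^{m} \rho$ and $D_{t} \partial_{z}^{m} \omega - \partial_{z}^{m} \rho$ are linear combinations of the products $\partial_{z}^{j} v_{z} \cdot \partial_{z}^{m-j} f$, with $f \in \{\rho,\omega\}$ and $0 \leq j \leq m$. We bound them by Moser's inequality \citep[Chapter 13, Section 3]{taylor2011},
\begin{displaymath}
  \norm{\partial_{z}^{j} h \cdot \partial_{z}^{m-j} f}_{L^{2}} \leq C \Bigl\{ \norm{h}_{L^{\infty}} \norm{f}_{H^{m}} + \norm{f}_{L^{\infty}} \norm{h}_{H^{m}} \Bigr\},\qquad f,\, h \in H^{m}(S).
\end{displaymath}
The functions $\rho$, $\omega$ and $v_{z} = H\omega$ have zero mean, so their $H^{m}$ norms are at most $CE^{1/2}$. Thus
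\begin{displaymath}
  E' \leq C \Bigl\{ 1 + \norm{H\omega}_{L^{\infty}} + \norm{\rho}_{L^{\infty}} + \norm{\omega}_{L^{\infty}} \Bigr\} E,
\end{displaymath}
and $E$ is bounded on $[0,T)$. Theorem \ref{thm_ex}, applied at a time close to $T$, extends the solution beyond $T$. This proves Theorem \ref{thm_bkm}.

In Theorem \ref{thm_reg}, the maximal solution of class $CV^{m}$ agrees with the given one by uniqueness. The latter has $\norm{H\omega}_{L^{\infty}}$ bounded on $[0,T]$, so by Theorem \ref{thm_bkm} the former exists beyond $T$. This proves Theorem \ref{thm_reg}.

\end{document}
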